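\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The transversal van Kampen--Flores theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{general position, transversal plane, van Kampen--Flores theorem,
deleted product, removal of singularities}
\subjclass{Primary: 57Q35; Secondary: 52A35, 55S91, 54F45.}

\begin{abstract}
If $m>d+\frac{qn}{q-d-1}$, then for a generic map of an $n$-dimensional
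complex into $\R^m$ no $d$-plane meets the images of $q$ pairwise disjoint
simplexes. Bogatyi and Valov asked when special maps cannot do better.
Call $(q,d)$ admissible if $q=up^{\alpha}$, where $u\leq d+1$, $p$ is a prime
and $p(q-d-1)$ is even. We prove:

\smallskip\noindent
{\bf Theorem 1.} If $(q,d)$ is admissible, the general position bound is
best possible for all $n$ in an arithmetic progression, and best possible up
to an additive constant for all $n$.

\smallskip\noindent
{\bf Theorem 2.} If $(q,d)$ is not admissible, $n\geq q^2(q+1)$ and
$m=d+\frac{qn}{q-d-1}$, then every $n$-dimensional complex has a map into
$\R^m$ with no such $d$-plane. If, moreover, $q$ and $d+1$ are coprime, $m$
can be lowered by an amount proportional to $n$.

\smallskip\noindent
For $d=0$ admissibility means that $q$ is a prime power, and the dichotomy is
that of van Kampen--Flores--Sarkaria--Volovikov and
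\"Ozaydin--Mabillard--Wagner. Theorem 2 rests on an obstruction theory for
eliminating transversal planes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, maps are continuous, complexes are finite, and $\Delta^N_n$ is
the $n$-skeleton of the $N$-simplex. The letters $n,m,q,d$ denote integers
with $n\geq1$, $0\leq d\leq m$ and $q\geq d+2$, and we always put
$$
s=q-d-1,\qquad c=m-d,\qquad e=qn-cs.
$$
A {\em $(q,d)$-transversal} of a map $f\colon K\to\R^m$ is a $d$-plane meeting
the images of $q$ pairwise disjoint simplexes of $K$. Let $\mu(n,q,d)$ be the
largest $m$ such that, for some $N$, every map $\Delta^N_n\to\R^m$ has a
$(q,d)$-transversal. By the Berkowitz--Roy theorem \cite{br} (see
\cite[Corollary 1.2]{bv}), a generic semi-linear map has no such transversal
when $e<0$. Thus
\begin{equation}\label{gp}
\mu(n,q,d)\leq d+qn/s .
\end{equation}

Bogatyi and Valov \cite{bv} end their paper with the problem of finding the
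parameters for which such an $N$ exists. (They also allow restrictions on the
direction of the plane; we treat their case $t=0$, $T=m$ of arbitrary planes.)
As they point out, whenever $N$ exists, their general position estimate for
compacta cannot be improved by any choice of the map. We determine all pairs
$(q,d)$ for which \eqref{gp} is an equality infinitely often.

Call $(q,d)$ {\em admissible} if $q=up^{\alpha}$ for a prime $p$ and an
integer $u\leq d+1$, where either $p=2$ or $s$ is even.

\begin{thm}\label{pos}
Let $(q,d)$ be admissible. There is $n_0\geq1$ such that, if $n_0$ divides
$n$, then $m=d+qn/s$ is an integer and every map
$\Delta_n^{2q(n+1)}\to\R^m$ has a $(q,d)$-transversal. Consequently,
$\mu(n,q,d)=qn/s+O(1)$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{neg}
Suppose $(q,d)$ is not admissible. Every complex of dimension $\leq n$ has a
map into $\R^m$ without $(q,d)$-transversals in each of the following cases:
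\begin{itemize}
\item[(a)] $e=0$ and $n\geq q^2(q+1)$;
\item[(b)] $\gcd(q,d+1)=1$, $e\geq0$ and $n\geq q^2(e+q+1)$.
\end{itemize}
Thus $\limsup_{n}\mu(n,q,d)/n\leq(q-q^{-2})/s$ if $\gcd(q,d+1)=1$.
\end{thm}

\begin{cor}
Equality holds in \eqref{gp} for infinitely many $n$ if and only if $(q,d)$
is admissible.
\end{cor}

For $d=0$ both theorems are known, with better constants. The first is due to
van Kampen and Flores ($q=2$), Sarkaria \cite{s} and Volovikov \cite{v}. The
second combines the work of \"Ozaydin \cite{o} and Mabillard--Wagner
\cite{mw}, and its part (b) is due to Avvakumov, Karasev and Skopenkov
\cite{aks}. This case of Theorem \ref{neg} is the source of the
counterexamples to the topological Tverberg conjecture \cite{bfz}.

For $d\geq1$, equality in \eqref{gp} was established by Bogatyi \cite{b} for
even $q=d+2$ and by \v{Z}ivaljevi\'c \cite{z} for $(n,q,d)=(1,4,1)$. The
transversal van Kampen--Flores theorem of Blagojevi\'c, Dimitrijevi\'c
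Blagojevi\'c and Ziegler \cite{bdz} deals with $d+1$ groups of simplexes of
prime power sizes. It is the closest predecessor of the case $u=d+1$ of
Theorem \ref{pos}. Among the admissible pairs are also all those with $q$
even and $q\leq 2d+2$, all those with $q$ a power of $2$, and all those with
$q$ an odd prime power and $d$ even.

Behind Theorem \ref{neg} is an analogue, for transversals, of the completeness
of the van Kampen obstruction. Let $K^q_\Delta\subset K^q$ be the union of the
products of $q$ pairwise disjoint simplexes of $K$. Let
$W_q=\{\lambda\in\R^q:\sum\lambda_i=0\}$, and let $\Gr$ be the Grassmannian
of $s$-dimensional subspaces $D\subset W_q$, so that $\dim\Gr=sd$. The
symmetric group $\Sym_q$ acts freely on $E=K^q_\Delta\times\Gr$. The vector
bundle with fiber $D^m$ over $(x,D)$ descends to a bundle $\xi$ of rank $sm$
over $B=E/\Sym_q$. If $\dim K\leq n$, then $\dim B\leq qn+sd=sm+e$.

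\begin{thm}\label{crit}
Let $e=0$, $n\geq q^2(q+1)$, and either $d=0$ or $d(s-1)\geq2$. A complex $K$
of dimension $\leq n$ has a map into $\R^m$ without $(q,d)$-transversals if
and only if the twisted Euler class $o(K)\in H^{sm}(B;\Z_\xi)$ of $\xi$ is
zero.
\end{thm}

For lines, and for prime $q$, the obstruction can be computed completely.

\begin{cor}\label{lines}
Let $e=0$ and $n\geq q^2(q+1)$.
\begin{itemize}
\item[(a)] If $d=1$, then $\mu(n,q,d)=m$ if and only if $q=2p^{\alpha}$ with
$p$ prime, and either $p=2$ or $m$ is odd.
\item[(b)] If $q$ is prime and $d\geq1$, then $\mu(n,q,d)=m$ if and only if
$d$ is even and $q-1$ divides $m-d$.
\end{itemize}
\end{cor}

For example, let $n\geq150$ be even. Five coplanar points from disjoint
simplexes are unavoidable in $\R^{5n/2+2}$ exactly when $8$ divides $n$. So
the divisibility condition in Theorem \ref{pos} cannot be dropped. Our results
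do not determine $\mu(n,q,d)$ for all triples; what remains is discussed at
the end.

Section 2 contains the proof of Theorem \ref{pos}, and Section 3 that of
Theorem \ref{crit}. Theorem \ref{neg} and Corollary \ref{lines} are derived in
Section 4. Further examples and a conjecture are collected in Section 5.

Some of the tools are borrowed. The determinant of Section 2 is the
Thom--Porteous class; its form for odd primes goes back to Ronga \cite{ro}.
Lemma \ref{repl} uses the Gromov--Eliashberg method of changing one coordinate
at a time \cite{ge}, which was applied to embeddings by Sz\H{u}cs \cite{sz}.
The transfer argument of Section 4 extends that of \"Ozaydin \cite{o}.

\section{Proof of Theorem \ref{pos}}

Write $q=ub$, where $b=p^\alpha$, $u\leq d+1$ and $ps$ is even. Put
$\varepsilon=1$ if $p=2$ and $\varepsilon=2$ otherwise, and let
$$
k=s/\varepsilon,\qquad \beta=(b-1)/\varepsilon .
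$$
Since $u\leq d+1$, we have $k\leq u\beta$. Cohomology in this section has
coefficients $\F_p$.

Let $V=(\Z/p)^\alpha$. The Euler classes $\chi$ of the $b$ one-dimensional
representations of $V$ (real for $p=2$, complex otherwise) are the linear
forms of a polynomial ring $R=\F_p[t_1,\dots,t_\alpha]\subset H^*(BV)$ with
$\deg t_i=\varepsilon$. Let $K_0$ be the join of $n+1$ sets of $2b-1$ points.
The group $V$ acts freely on $X=(K_0)^b_\Delta$, permuting the factors by its
regular action.

\begin{lem}\label{inj}
The homomorphism $R\to H^*(X/V)$ is injective in degrees $\leq bn$.
\end{lem}

\begin{proof}
The $b$-fold pairwise deleted join $M$ of $K_0$ is the join of $n+1$ copies of
the $(2b-1)\times b$ chessboard complex, which is $(b-2)$-connected
\cite{blvz}. So $M$ is $(bn+b-2)$-connected, and $H^*(BV)\to H^*_V(M)$ is
injective in degrees $\leq bn+b-1$. The zero set of the equivariant map
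$M\to W_b$, $\sum\lambda_ix_i\mapsto(\lambda_i-1/b)_i$, is $X$. Hence the Euler
class $\zeta$ of $W_b$, a nonzero element of $R$ of degree $b-1$, vanishes on
$M\setminus X$. If $r\in R$ has degree $\leq bn$ and vanishes on $X$, then
$r\zeta$ vanishes on $M$. So $r\zeta=0$ in $R$, and $r=0$.
\end{proof}

Let $\eta$ be a real vector bundle of rank $q-1$ over a complex $Y$. Denote by
$S_j\in H^{\varepsilon j}(Y)$ the components of the inverse of the total
Stiefel--Whitney class of $\eta$ if $p=2$, and of the inverse of the total
Chern class of $\eta\otimes\C$ if $p$ is odd. Set $S_j=0$ for $j<0$, and
$$
\TT(\eta)=\det\big(S_{c+\varepsilon(i-j)}\big)_{1\leq i,j\leq k}.
$$

\begin{lem}\label{tp}
If there is a fiberwise linear map $\eta\to\R^m$ all of whose kernels have
dimension $<s$, then $\TT(\eta)=0$.
\end{lem}

\begin{proof}
Fix a metric on $\eta$. Let $P\to Y$ be the bundle of $k$-tuples
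$(\ell_1,\dots,\ell_k)$ of real lines in $\eta$ if $p=2$, and of complex lines
in $\eta\otimes\C$ otherwise. Let $z_i$ be the Euler class of $\ell_i^*$. The
given map defines sections of the bundles $(\ell_i^*)^{\oplus m}$. For $i<j$,
the Euclidean or Hermitian product of $\ell_i$ and $\ell_j$ is a section of a
line bundle with Euler class $z_i-z_j$. For odd $p$ and $i\leq j$ we also take
the complex bilinear product, a section of a line bundle with Euler class
$z_i+z_j$.

At a common zero of these sections the lines $\ell_i$, together with their
conjugates for odd $p$, would be $s$ orthogonal lines in the (complexified)
kernel. So there is no common zero, and
$$
\varepsilon^k\prod_i z_i^{m+\varepsilon-1}
\prod_{i<j}(z_i^\varepsilon-z_j^\varepsilon)=0 .
$$
Multiply by $\prod_i z_i^{\varepsilon(i-1)}$. Since $m-1+s=q-2+c$, the
Vandermonde formula gives
$\varepsilon^k\det\big(z_i^{q-2+c+\varepsilon(i-j)}\big)=0$. Integration over
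the fiber of $P$ sends $\prod_iz_i^{q-2+a_i}$ to $\prod_iS_{a_i}$. Hence
$\varepsilon^k\TT(\eta)=0$, and $\varepsilon$ is invertible in $\F_p$.
\end{proof}

Let $k_1,\dots,k_\beta$ be the sizes of the residue classes of
$\{1,\dots,k\}$ modulo $\beta$; then $k_i\leq u$. Let
$\mathfrak s_{l\times\kappa}$ be the Schur polynomial of the rectangle with $l$
rows of length $\kappa$. Denote by $C(\kappa)$ the coefficient of
$(Z_1\cdots Z_u)^{\kappa k/u}$ in
\begin{equation}\label{schur}
\prod_{i=1}^{\beta}\mathfrak s_{k_i\times\kappa}(Z_1,\dots,Z_u).
\end{equation}

\begin{pro}\label{suff}
Let $e=0$. Every map $f\colon\Delta_n^{2q(n+1)}\to\R^m$ has a
$(q,d)$-transversal in each of the following cases:
\begin{itemize}
\item[(a)] $u=d+1$ and $\varepsilon$ divides $c$;
\item[(b)] $c=(b-1)\kappa$ for an integer $\kappa$, and $p$ does not divide
$C(\kappa)$.
\end{itemize}
\end{pro}

\begin{proof}
Choose $u$ disjoint copies of $K_0$ in $K=\Delta_n^{2q(n+1)}$. This embeds
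$X^u$ in $K^q_\Delta$, equivariantly with respect to $V^u\subset\Sym_q$. Let
$\eta=(X^u\times W_q)/V^u$, a bundle over $(X/V)^u$, and map it to $\R^m$ by
$(x,\lambda)\mapsto\sum\lambda_if(x_i)$. The kernel at $x$ consists of the
affine dependences of $f(x_1),\dots,f(x_q)$. It has dimension $\geq s$ exactly
when these points lie in a $d$-plane. By Lemma \ref{tp}, it suffices to prove
$\TT(\eta)\neq0$.

This class is the image of the polynomial $\TT\in R^{\otimes u}$ computed from
$\sum_jS_j=\prod(1+\chi)^{-1}$, where $\chi$ runs over the linear forms of all
$u$ factors. By Lemma \ref{inj} and the K\"unneth formula, it is enough to show
that the component of $\TT$ of multidegree $(bn,\dots,bn)$ is nonzero.

(a) Here $S_{\varepsilon j}$ is the complete symmetric polynomial $h_j$ in the
$u\beta=k$ quantities $\chi^\varepsilon$, with $\chi\neq0$ taken up to sign. By
the Jacobi--Trudi formula, $\TT$ is $\mathfrak s_{k\times(c/\varepsilon)}$ in
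these $k$ quantities, that is, $\TT=\prod\chi^c$. Its degree in each factor is
$cs/u=bn$.

(b) Send the variables $t_i$ of the $l$-th factor to $\theta_iy_l$, where
$\theta_1,\dots,\theta_\alpha$ is a basis of the field $\F_b$ over $\F_p$. This
homomorphism preserves multidegrees. Since
$\prod_{\theta\in\F_b}(1+\theta y)=1-y^{b-1}$, it sends $S_{(b-1)j}$ to
$h_j(Z_1,\dots,Z_u)$, where $Z_l=y_l^{b-1}$, and all other $S_j$ to $0$. The
$(i,j)$ entry of the determinant therefore becomes $h_{\kappa+(i-j)/\beta}$ if
$i\equiv j\pmod\beta$, and $0$ otherwise. By the Jacobi--Trudi formula, $\TT$
goes to \eqref{schur} reduced modulo $p$. The monomial
$(Z_1\cdots Z_u)^{\kappa k/u}$ has degree $cs/u=bn$ in each factor, and its
coefficient is nonzero.
\end{proof}

{\em Proof of Theorem \ref{pos}.}
The number $C(\kappa)$ counts the $\beta$-tuples of semistandard tableaux of
shapes $k_i\times\kappa$, with entries $1,\dots,u$, in which every entry occurs
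$\kappa k/u$ times in total. Record, for each row and each $l$, the number of
entries $\leq l$ in that row. The conditions on these numbers are linear
equations and weak inequalities, homogeneous in the numbers and $\kappa$. So
$C(\kappa)$ is the number of lattice points of $\kappa Q$ for a fixed rational
polytope $Q$.

This polytope is not empty. Indeed, for $\kappa=1$ the polynomial \eqref{schur}
is symmetric, and it is nonzero because $k_i\leq u$. So the average of the
records of all tuples of tableaux with $\kappa=1$ lies in $Q$.

Take a multiple $\kappa_0$ of $u$ such that $\kappa_0Q$ has integer vertices. By
Ehrhart's theorem \cite[Section 4.6]{st}, $C(\nu\kappa_0)$ is a polynomial in
$\nu$ with rational coefficients and constant term $1$. If $\nu$ is divisible
by $p$ times a common denominator of the coefficients, then
$C(\nu\kappa_0)\equiv1\pmod p$. Hence there is $\kappa_1$ such that
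$C(\kappa)\equiv1\pmod p$ for all multiples $\kappa$ of $\kappa_1$.

Put $n_0=s(b-1)\kappa_1$. If $n_0$ divides $n$, then $c=qn/s$ is a multiple of
$(b-1)\kappa_1$, and Proposition \ref{suff}(b) applies. The last assertion of
the theorem follows from \eqref{gp}, because $\mu$ is nondecreasing in $n$.
\qed

\section{Proof of Theorem \ref{crit}}

We shall prove a statement which also applies when $e>0$. In this section and
the next, $K$ is a complex of dimension $\leq n$ lying in a Euclidean space,
$e\geq0$ and $n\geq q^2(e+q+1)$. Since $s\leq q-1$, this gives
\begin{equation}\label{large}
n/s>(q+1)e+2q+q^2/2 .
\end{equation}
Since $m\leq d+qn/s$ and $sd\leq q^2/4$, for integers $i,j$ we have
\begin{equation}\label{slope}
im-jn\leq q^2/4-n/s\qquad\text{if } 0\leq i\leq s \text{ and } iq<js .
\end{equation}

A {\em section} means a section of $\xi$. We regard it as an equivariant map
assigning to $w=(x,D)\in E$ a point
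$\sigma(w)=(\sigma^1(w),\dots,\sigma^m(w))\in D^m$, and we let $|\sigma(w)|$ be
the largest Euclidean norm of its coordinates. Sections with fewer coordinates
are defined in the same way. Every section is a uniform limit of semialgebraic
ones: approximate its coordinates by polynomial maps into $\R^q$, project them
onto $D$, and average over $\Sym_q$.

For $\varphi\colon K\to\R$ write
$\varphi(x)=(\varphi(x_1),\dots,\varphi(x_q))$ and
$\sigma_\varphi(x,D)=\pr_D\varphi(x)$, where $\pr_D$ is the orthogonal
projection. Applying this to the coordinates $f^l$ of $f\colon K\to\R^m$ gives
a section $\sigma_f$. The equality $\sigma_f(x,D)=0$ says that
$\sum\lambda_if(x_i)=0$ for all $\lambda\in D$. Hence $f$ has no
$(q,d)$-transversal if and only if $\sigma_f$ has no zeros.

Call $D\in\Gr$ {\em stable} if
$$
\dim(D\cap\R^J)<|J|s/q
$$
for every nonempty proper subset $J\subset\{1,\dots,q\}$. Let $U\subset E$
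consist of the points $(x,D)$ with $D$ not stable. It is compact, invariant and
semialgebraic.

An invariant set $S\subset E$ is {\em separated} if the tuples $x$ and $x'$
have no common point whenever $(x,D),(x',D')\in S$ lie in different orbits. Let
$\supp S\subset K$ be the set of all points of the tuples of $S$. If $S$ is
compact and separated, then $(x,D,i)\mapsto x_i$ identifies
$(S\times\{1,\dots,q\})/\Sym_q$ with $\supp S$. So every equivariant map
$S\to\R^q$ has the form $(x,D)\mapsto\psi(x)$ for a unique map
$\psi\colon\supp S\to\R$.

Let $\PP$ be the space of polynomials of degree $\leq q^2$ on $K$. They take
arbitrary values at any $q^2$ points. {\em Generic} means outside a
semialgebraic set of positive codimension. We repeatedly use the following
dimension count. Let $I\subset T\times\PP^l$ be semialgebraic, and let every
fiber of $I\to T$ be empty or of codimension $\geq\nu$. Then the generic fiber
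of $I\to\PP^l$ has dimension $\leq\dim T-\nu$. If $\dim T<\nu$, the image of
$I$ in $\PP^l$ has codimension $\geq\nu-\dim T$.

For example, fix a polynomial map $f_0\colon K\to\R^m$ and let $f=f_0+g$ with
$g\in\PP^m$ generic. For $i\leq l\leq q$, let $R_{l,i}(f)$ be the set of
$l$-tuples of distinct points of $K$ whose images under $f$ satisfy $i$
independent linear relations. Then
\begin{equation}\label{rel}
\dim R_{l,i}(f)\leq ln+i(l-i)-im ,
\end{equation}
and the set is empty if the right side is negative.

\begin{lem}\label{sep}
Let $l\in\{m-1,m\}$, and let $H_t$, $t\in[0,1]$, be a semialgebraic homotopy of
sections with $l$ coordinates. For generic $g\in\PP^l$, the set of all
$w\in E\setminus U$ such that $H_t(w)+\sigma_g(w)=0$ for some $t$ is separated.
\end{lem}

\begin{proof}
Let $(x,D)$ and $(x',D')$ lie in different orbits of $E\setminus U$, and let
$x,x'$ have exactly $j\geq1$ common points. Regard $D$ and $D'$ as spaces of
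functions on the $2q-j$ points of $x\cup x'$, and put $i=\dim(D\cap D')$. Then
$iq<js$. For $j<q$ this follows from stability, and for $j=q$ from $D\neq D'$.

For fixed $i,j$, such pairs, together with two times $t,t'$, form a set of
dimension $\leq(2q-j)n+2sd+2$. The vanishing at both points imposes at least
$(2s-i)(m-1)$ independent affine conditions on $g$. Since $qn+sd-sm=e$, the
first number minus the second is at most $2e+2s+2+im-jn$. This is negative by
\eqref{slope} and \eqref{large}.
\end{proof}

\begin{lem}\label{repl}
Let $f\colon K\to\R^m$ and $\delta>0$ satisfy $|\sigma_f|>\delta$ on $U$.
Suppose there is a section $\sigma$ without zeros such that
$|\sigma-\sigma_f|<\delta/q$. Then $K$ has a map into $\R^m$ without
$(q,d)$-transversals.
\end{lem}

\begin{proof}
For $r=0,\dots,m$ we construct a section $\sigma$ without zeros such that
\begin{itemize}
\item for $l\leq r$, $\sigma^l=\sigma_{\varphi_l}$ with
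$|\varphi_l-f^l|<\delta/q$ on $K$;
\item for $l>r$, $|\sigma^l-\sigma_{f^l}|<\delta/q$ on $E$.
\end{itemize}
These two conditions imply $|\sigma-\sigma_f|<\delta$. For $r=0$ the section is
given, and for $r=m$ the map $(\varphi_1,\dots,\varphi_m)$ is as required.

Suppose $\sigma$ is constructed for $r-1$. All requirements persist under small
changes of the functions $\varphi_l$ and of the remaining coordinates. So we may
assume $\sigma$ semialgebraic. Apply Lemma \ref{sep}, with a constant homotopy
and a small $g$, to the $m-1$ coordinates other than the $r$-th. We may then
assume that the compact set
$$
S=\{w\in E: |\sigma_f(w)|\leq\delta,\ \sigma^l(w)=0\text{ for }l\neq r\}
\subset E\setminus U
$$
is separated. Hence there is $\psi\colon\supp S\to\R$ with
$\psi(x)=\sigma^r(w)-\sigma_{f^r}(w)\in D$ for $w=(x,D)\in S$. Extend $\psi$
over $K$ so that $|\psi|<\delta/q$, and put $\varphi_r=f^r+\psi$. Then
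$\sigma_{\varphi_r}=\sigma^r$ on $S$.

Replace $\sigma^r$ by $\sigma_{\varphi_r}$. The new section is within $\delta$
of $\sigma_f$, so all its zeros lie in $S$. But on $S$ it coincides with
$\sigma$. Hence it has no zeros.
\end{proof}

The next proposition removes the closeness assumption. Its proof first enlarges
the zero set of $\sigma_f$, so that it contains the whole trace of a homotopy
which destroys the zeros.

\begin{pro}\label{real}
Suppose there are a polynomial map $f\colon K\to\R^m$ and a section $\sigma$
without zeros such that $\sigma=\sigma_f$ on $U$. Then $K$ has a map into
$\R^m$ without $(q,d)$-transversals.
\end{pro}

\begin{proof}
Approximate $\sigma$ by a semialgebraic section. Then replace $f$ and $\sigma$
by $f+g$ and $\sigma+\sigma_g$, with $g\in\PP^m$ small and generic. Now $\sigma$
still has no zeros, $f$ satisfies \eqref{rel}, and the compact semialgebraic set
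$$
A=\{w\in E:(1-t)\sigma_f(w)+t\sigma(w)=0\text{ for some }t\in[0,1]\}
$$
misses $U$ and has dimension $\leq e+1$. By Lemma \ref{sep}, $A$ is separated.
It contains the zero set $A_0$ of $\sigma_f$. Let $L=\supp A$ and
$L_0=\supp A_0$, so that $\dim L\leq e+1$.

Given $g_1,g_2\in\PP^m$, define $\omega\colon L\to\R$ and $h\colon L\to\R^m$ by
requiring, for $w=(x,D)\in A$,
$$
\omega(x_i)=|\sigma_f(w)|,\qquad
h(x)=-\pr_Df(x)+|\sigma_f(w)|\pr_{D^\perp}g_1(x).
$$
Here $D^\perp$ is the complement in $\R^q$, and projections are applied to each
of the $m$ coordinates. For $y\in L$ and $t\in[0,1]$ put
$$
\Gamma(y,t)=f(y)+t\,h(y)+t(1-t)\,\omega(y)g_2(y).
$$
After extending $h$ and $\omega$ continuously over $K$, this defines $\Gamma$ on
$K\times[0,1]$. We have $\Gamma(\cdot,0)=f$, the section
$\sigma_{\Gamma(\cdot,1)}$ vanishes on $A$, and $\Gamma(y,\cdot)$ is constant for
$y\in L_0$. Also, $\omega>0$ on $L\setminus L_0$.

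\medskip
{\em Claim. For generic $(g_1,g_2)$ the following holds. Let $(x,D)\in E$ and
$t\in[0,1]^q$, where $t_i=0$ whenever $x_i\notin L$. If
\begin{equation}\label{kill}
\sum_i\lambda_i\Gamma(x_i,t_i)=0\quad\text{for all }\lambda\in D,
\end{equation}
then either $(x,D)\in A_0$, or $(x,D)\in A$ and all $t_i=1$.}

\medskip
Let $J=\{i: t_i>0,\ x_i\in L\setminus L_0\}$ and $j=|J|$. For $i\notin J$ we have
$\Gamma(x_i,t_i)=f(x_i)$. So $(x,D)\in A_0$ if $j=0$, and we assume $j\geq1$.

Let $\Lambda$ be the space of those $\lambda\in\R^J$ for which
$\sum_{i\in J}\lambda_i\Gamma(x_i,t_i)$ does not depend on $(g_1,g_2)$. Varying
$g_2$ shows that $\lambda_i=0$ when $t_i<1$. Divide the indices $i\in J$ with
$t_i=1$ into groups $J_a$, according to the orbit $a\subset A$ whose tuple
contains $x_i$. Represent $a$ by a point $(y^a,D_a)$ with $y^a_i=x_i$ for
$i\in J_a$. The tuples $y^a$ are disjoint and contain at most $q^2$ points in
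all. So varying $g_1$ shows that
$$
\Lambda=\bigoplus_a\big(D_a\cap\R^{J_a}\big).
$$
For $\lambda\in\Lambda$ the sum above is zero, since $\sigma_{\Gamma(\cdot,1)}$
vanishes on $A$.

Suppose the conclusion of the claim fails, and put $i_2=\dim(D\cap\Lambda)$.
Then $i_2q<js$. Indeed, if no $J_a$ has $q$ elements, this follows from the
stability of the spaces $D_a$. Otherwise all $t_i=1$, $x=y^a$ and
$\Lambda=D_a\neq D$, so $i_2<s$.

Let $D_0=\{\lambda\in D:\lambda|_J\in\Lambda\}$, and let $i_1$ be the dimension
of its projection to the coordinates outside $J$. Then $\dim D_0=i_1+i_2$. For
$\lambda\in D_0$, equation \eqref{kill} reads
$\sum_{i\notin J}\lambda_if(x_i)=0$. Hence
$(x_i)_{i\notin J}\in R_{q-j,i_1}(f)$. By \eqref{rel}, for fixed $J,i_1,i_2$ the
data $(x,D,(t_i)_{i\in J})$ range over a semialgebraic set, independent of
$(g_1,g_2)$, of dimension at most
$$
j(e+2)+(q-j)n+q^2/4-i_1m+sd .
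$$
For each such datum, \eqref{kill} imposes $(s-i_1-i_2)m$ independent affine
conditions on $(g_1,g_2)$. The first number minus the second equals
$j(e+2)+e+q^2/4+i_2m-jn$. This is negative by \eqref{slope} and \eqref{large},
which proves the claim.

\medskip
Fix such $g_1,g_2$. For $\rho>0$ choose $\tau_\rho\colon K\to[0,1]$ equal to $1$
on $L$ and to $0$ outside the $\rho$-neighborhood of $L$. Put
$$
f_{\rho,t}(y)=\Gamma(y,t\tau_\rho(y)),\qquad f_\rho=f_{\rho,1}.
$$
We need two properties of these maps.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that $|\sigma_{f_\rho}|>\delta$ on $U$ for
all small $\rho$.
\item[(ii)] For every $\gamma>0$ and all small $\rho$, if
$\sigma_{f_{\rho,t}}(w)=0$ for some $t$, then $|\sigma_{f_\rho}(w)|<\gamma$.
\end{itemize}
If one of them fails, take a sequence of counterexamples
$w_\rho=(x^\rho,D_\rho)$, $t_\rho$, with $\rho\to0$; in case (i) this means
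$t_\rho=1$ and $\sigma_{f_\rho}(w_\rho)\to0$. We may assume that
$w_\rho\to(x,D)$, $t_\rho\to t$ and $\tau_\rho(x_i^\rho)\to\tau_i$. Then
$\tau_i=0$ if $x_i\notin L$, and \eqref{kill} holds with $t_i=t\tau_i$. In case
(i) the claim gives $(x,D)\in A\cap U=\emptyset$. In case (ii) it gives
$(x,D)\in A_0$ or $t=1$. Either way $\Gamma(x_i,\tau_i)=\Gamma(x_i,t\tau_i)$ for
all $i$, so $\sigma_{f_\rho}(w_\rho)\to0$, again a contradiction.

Fix $\delta$ as in (i), let $\gamma=\delta/(3q)$, and take $\rho$ small. Let
$\Theta_t$ be the homotopy which goes from $\Theta_0=\sigma_{f_\rho}$ to
$\sigma_f$ through the sections $\sigma_{f_{\rho,t}}$, and then linearly to
$\Theta_1=\sigma$. Let $Z$ be the compact set of points at which some $\Theta_t$
vanishes. By (ii), and because $\sigma_{f_\rho}=0$ on $A$, we have
$|\sigma_{f_\rho}|<\gamma$ on $Z$. Choose an invariant function
$v\colon E\to[0,1]$ equal to $1$ on $Z$ and to $0$ where
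$|\sigma_{f_\rho}|\geq\gamma$. The section $w\mapsto\Theta_{v(w)}(w)$ has no
zeros. Rescale it to have norm $\max\{|\sigma_{f_\rho}|,\gamma\}$. The result is
within $2\gamma<\delta/q$ of $\sigma_{f_\rho}$, and Lemma \ref{repl} completes
the proof.
\end{proof}

{\em Proof of Theorem \ref{crit}.}
If $f$ has no transversal, then $\sigma_f$ has no zeros and $o(K)=0$.
Conversely, let $o(K)=0$. Since $\dim B\leq sm$, there is a section $\sigma$
without zeros.

We check that $\dim U\leq sm-2$. Let $|J|=j$, $0<j<q$, and
$i=\lceil js/q\rceil$. Then $j-i\leq j(d+1)/q$, so $j-i\leq d$. The Schubert
variety $\{D:\dim(D\cap\R^J)\geq i\}$ is empty if $i\geq j$, and otherwise has
codimension $i(d+1-j+i)\geq1$ in $\Gr$. Codimension one would require $i=1$ and
$j=d+1\geq2$. Then $(d+1)s\leq q$, that is, $d(s-1)\leq1$ with $d\geq1$, which
is excluded.

It follows that $\sigma_f$ has no zeros on $U$ for generic $f\in\PP^m$. Since
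$S^{sm-1}$ is $(sm-2)$-connected, $\sigma$ and $\sigma_f$ are homotopic over
$U/\Sym_q$ through sections without zeros. By homotopy extension we may assume
$\sigma=\sigma_f$ on $U$. Now apply Proposition \ref{real}.
\qed

\section{Proof of Theorem \ref{neg} and Corollary \ref{lines}}

For $1\leq b<q$ let $B_b=E/(\Sym_b\times\Sym_{q-b})$. This is a covering of $B$
with $\binom qb$ sheets. Two maps $f,g\colon K\to\R^m$ define a section of the
pullback of $\xi$ to $B_b$:
$$
\sigma_{f,g}(x,D)=\pr_D\big(f(x_1),\dots,f(x_b),g(x_{b+1}),\dots,g(x_q)\big).
$$

\begin{lem}\label{col}
If $1\leq b<q/(d+1)$, then $\sigma_{0,g}$ has no zeros for generic $g\in\PP^m$.
\end{lem}

\begin{proof}
The assumption is equivalent to $(b-1)q<bs$; in particular, $s-b+1\geq1$. At a
zero, the points $0,g(x_{b+1}),\dots,g(x_q)$ lie in a $d$-plane. So
$(x_{b+1},\dots,x_q)\in R_{q-b,\,s-b+1}(g)$. For this set the right side of
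\eqref{rel} is
$$
(q-b)n-(s-b+1)c=e+(b-1)c-bn\leq e-n/s<0 .\qedhere
$$
\end{proof}

\begin{lem}\label{arith}
Let $\mathcal N$ consist of the numbers $\binom qb$ with $1\leq b<q/(d+1)$, and
of the number $2$ if $s$ is odd. If $(q,d)$ is not admissible, then
$\gcd\mathcal N=1$.
\end{lem}

\begin{proof}
Let $p$ be a prime. If $ps$ is odd, then $2\in\mathcal N$ is prime to $p$.
Otherwise the largest power $b$ of $p$ dividing $q$ satisfies $q/b>d+1$. By
Lucas' theorem, $\binom qb\equiv q/b\not\equiv0\pmod p$.
\end{proof}

{\em Proof of Theorem \ref{neg}(b).}
We use the following standard properties of the stable cohomotopy Euler class
\cite[Part II]{cj}. Let $\xi$ be a vector bundle of rank $\nu$ over a polyhedral
pair $(B,B')$. A section without zeros over $B'$ has a relative Euler class
$\gamma\in\omega^0(B,B';-\xi)$. This class is natural and depends only on the
homotopy class of the section. If $\dim B<2(\nu-1)$, then $\gamma=0$ if and only
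if the section extends over $B$ without zeros. The group $\omega^0(B,B';-\xi)$ is
a module over the stable cohomotopy ring $\omega^0(B)$, in which an element
having degree $0$ at every point is nilpotent. For a covering with $l$ sheets,
pullback followed by transfer is multiplication by an element of degree $l$. An
orientation-reversing automorphism of $\xi$ acts as multiplication by an element
of degree $-1$.

Let $\Omega\subset\PP^m$ be the set of those $f$ for which $\sigma_f$ has no
zeros on $U$. Define $\Omega_b\subset\PP^m\times\PP^m$ in the same way for
$\sigma_{f,g}$. We show that these sets are nonempty and path connected. A zero
on $U$ gives $j$ distinct points of $K$, $0<j<q$, whose images have
$i=\lceil js/q\rceil$ independent affine dependences. As before, $j-i\leq d$. So
the points and the space of dependences vary in a set of dimension
$\leq jn+id$, and they impose $im$ conditions on the maps. Since
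$\gcd(q,s)=\gcd(q,d+1)=1$, we have $iq\geq js+1$. Hence the complements of
$\Omega$ and $\Omega_b$ are closed semialgebraic sets of codimension at least
$$
ic-jn=\frac{(iq-js)n-ie}{s}\geq\frac ns-e\geq2 .
$$

Take $f\in\Omega$ and $B'=U/\Sym_q$, and let $\gamma$ be the relative Euler class
of $\sigma_f|B'$. Let $1\leq b<q/(d+1)$. The pair $(f,f)$ can be joined in
$\Omega_b$ to a pair $(0,g)$ from Lemma \ref{col}. So the pullback of $\gamma$ to
$B_b$ is zero, and $\gamma$ is annihilated by an element of degree $\binom qb$.

Suppose $s$ is odd. Changing the sign of the last coordinate of $D^m$ reverses
the orientation of $\xi$. It takes $\sigma_f$ to $\sigma_{f'}$, where
$f'\in\Omega$ is a mirror image of $f$. Since $\Omega$ is path connected, this
automorphism fixes $\gamma$. So $\gamma$ is annihilated by an element of degree
$2$.

By Lemma \ref{arith}, $\gamma$ is annihilated by an element of degree $1$. Such
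an element is $1$ plus a nilpotent, hence a unit, and $\gamma=0$. By
\eqref{large}, $\dim B\leq sm+e<2(sm-1)$. Therefore $\sigma_f|B'$ extends to a
section without zeros, and Proposition \ref{real} applies.

Finally, for $m=\mu(n,q,d)$ we have $e\geq0$ by \eqref{gp}, and hence
$e>n/q^2-q-1$ by what was just proved. This gives the bound on the upper limit.
\qed

\medskip
{\em Proof of Theorem \ref{neg}(a).}
By part (b), we may assume that $q$ and $d+1$ have a common divisor. It also
divides $s$, so $d\geq1$ and $s\geq2$. The pair $(4,1)$ is admissible, so
$d(s-1)\geq2$ and Theorem \ref{crit} applies. Lemma \ref{col} and the transfer
give
\begin{equation}\label{tr}
\textstyle\binom qb\, o(K)=0\qquad\text{for }1\leq b<q/(d+1).
\end{equation}
If $s$ is odd, then $\xi$ has an orientation-reversing automorphism, so
$2o(K)=0$. By Lemma \ref{arith}, $o(K)=0$.
\qed

\medskip
{\em Proof of Corollary \ref{lines}.}
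Note that \eqref{tr} holds for admissible pairs as well.

(a) The pair $(q,1)$ is admissible exactly when $q=2p^\alpha$. Proposition
\ref{suff}(a) and Theorem \ref{neg} leave only the case $q=2p^\alpha$ with $p$
odd and $m$ even. Here Theorem \ref{crit} applies. The group $H^{sm}(B;\Z_\xi)$
is a quotient of a sum of copies of $H^{sd}(\Gr;\Z_\xi)$, one for each orbit of
$qn$-cells of $K^q_\Delta$. On $\Gr$ we have $w_1(\xi)=mw_1(D)=0$, while
$w_1(\Gr)=(q-1)w_1(D)\neq0$. So these copies are $\Z/2$, and $2o(K)=0$. Since
$2<q/2$ and $\binom q2$ is odd, \eqref{tr} gives $o(K)=0$.

(b) If $d$ is odd, the pair is not admissible. Let $d$ be even. We use the
notation of Section 2 with $p=b=q$ and $u=1$. If $q-1$ divides $c$, then
\eqref{schur} is a single monomial and Proposition \ref{suff}(b) applies.

Suppose $q-1$ does not divide $c$. Let $\eta$ be the bundle with fiber $W_q$ over
the classifying space $BV$ of $V=\Z/q$. Then $S_j=0$ unless $q-1$ divides $j$. A
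nonzero term of $\TT(\eta)$ would require $c$ to be even and $\{1,\dots,k\}$ to
be invariant under the shift by $c/2$ modulo $\beta$. This is impossible, because
$0<k<\beta$ and the shift is not trivial. So $\TT(\eta)=0$.

Let $\Gr^+$ be the Grassmannian of oriented $s$-planes in $W_q$, a connected
orientable manifold. Let $\iota\in H^{cs}(BV;\Z)=\Z/q$ be the integral of the
Euler class of $D^m$ over the fiber of the associated $\Gr^+$-bundle. In the
proof of Lemma \ref{tp}, the sections given by the Hermitian and bilinear
products vanish transversally along the bundle of $k$-tuples of orthogonal
oriented $2$-planes. The computation there shows that the integral of
$\prod_iz_i^{m+2(i-1)}$ over the fiber of this bundle is $\pm2^k\TT(\eta)$.

This bundle also fibers over the $\Gr^+$-bundle, with fiber $SO(2k)/SO(2)^k$, and
the Euler class of $D$ pulls back to $\pm\prod z_i$. On $SO(2k)/SO(2)^k$ the
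class $\prod_{i<j}(z_i^2-z_j^2)$ integrates, up to sign, to the Euler
characteristic $2^{k-1}k!$, and its $k!$ terms contribute equally. So
$\prod z_i^{2(i-1)}$ integrates to $\pm2^{k-1}$. Hence
$\iota\equiv\pm2\TT(\eta)\pmod q$, and $\iota=0$.

Now $(K^q_\Delta\times\Gr^+)/V$ covers $B$ with $2(q-1)!$ sheets. In the top
degree $sm$, integration over $\Gr^+$ is an isomorphism of its integral
cohomology onto $H^{qn}(K^q_\Delta/V;\Z)$. It takes the pullback of $o(K)$ to the
image of $\iota$, which is zero. So $2(q-1)!\,o(K)=0$. By \eqref{tr} with $b=1$,
also $q\,o(K)=0$. Hence $o(K)=0$, and Theorem \ref{crit} applies because $d\geq2$
and $s\geq2$.
\qed

\section{Appendix}

In several cases the coefficient $C(\kappa)$ can be read off at once, and no
large modulus $n_0$ is needed.

\begin{cor}
Let $e=0$. Then $\mu(n,q,d)=m$ in each of the following cases:
\begin{itemize}
\item[(a)] $q$ is even and equals $d+2$, $2d$ or $2d+2$;
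\item[(b)] $q$ is a power of a prime $p$, $ps$ is even, and $q-1$ divides $m-d$.
\end{itemize}
\end{cor}

\begin{proof}
In (a) take $b=2$ and $u=q/2$. Then $s$ equals $1$, $u-1$ or $u$. In these cases
$\mathfrak s_{s\times c}(Z_1,\dots,Z_u)$ is the sum of all monomials of degree
$cs$ with exponents $\leq c$, so $C(c)=1$. In (b) take $u=1$, so that
\eqref{schur} is a single monomial. Apply Proposition \ref{suff}(b).
\end{proof}

The case $q=d+2$ is Bogatyi's theorem \cite{b}. All our positive results extend
to planes parallel to a given coordinate $t$-plane, with $m,d$ replaced by
$m-t,d-t$: project along that plane. We have not treated the case $T<m$ of the
problem in \cite{bv}, nor the negative direction for small $n$.

The coprimality in Theorem \ref{neg}(b) cannot be omitted. Take transversals for
two disjoint subcomplexes and pass to their affine hull. This shows that
$$
\mu(n,q_1+q_2,d_1+d_2+1)\geq\min\{\mu(n,q_1,d_1),\mu(n,q_2,d_2)\}.
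$$
The pairs $(24,3)$ and $(36,5)$ are admissible, and both have $q/s=6/5$. Hence
$\mu(n,60,9)=6n/5+O(1)$. But $(60,9)$ is not admissible. So for this pair
\eqref{gp} is strict for all large $n$, though only by a bounded amount. We
expect that there are no other examples of this kind.

\medskip\noindent
{\bf Conjecture.}
{\it Suppose the vector $(q,d+1)$ is not a sum of vectors $(q_i,d_i+1)$
proportional to it with all pairs $(q_i,d_i)$ admissible. Then
$\limsup_n\mu(n,q,d)/n<q/s$.}

\medskip
Theorem \ref{neg}(b) proves this when $q$ and $d+1$ are coprime. The converse
statement follows from Theorem \ref{pos} and the last inequality.

\end{document}
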